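\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Large solutions of the viscous $\beta$-plane equations]{Global well-posedness and sharp temporal decay for the viscous $\beta$-plane equations with large measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the viscous $\beta$-plane equations have a unique global solution whenever the initial vorticity is a finite measure, with no restriction on its size or on its atoms. The solution is classical for positive times. It obeys the dispersive bounds of the linear flow in $\dot W^{s,a}$ for all $1\le a\le\infty$ and $s>\frac4a-3$, and in each of these norms it is asymptotic to the linear kernel multiplied by the total circulation. When the circulation is nonzero, both the rates and the threshold for $s$ are optimal. The time derivative is treated as well. This removes the smallness, regularity and zero-circulation restrictions from a recent theorem of Yoshizawa.
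\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the initial value problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t\omega+u\cdot\nabla\omega=\Delta\omega+\beta L_1\omega&\text{in }(0,\infty)\times\R^2,\\
u=\B\omega\coloneqq\nabla^\perp(-\Delta)^{-1}\omega&\text{in }(0,\infty)\times\R^2,\\
\omega(0,\cdot)=\omega_0&\text{in }\R^2
\end{cases}
\end{equation}
for the vorticity $\omega$ of a viscous fluid on the $\beta$-plane. Here $\beta\ne0$ is the Rossby parameter, $\nabla^\perp=(\partial_2,-\partial_1)$ and $L_1=\partial_1(-\Delta)^{-1}$, so that $L_1\omega=-u_2$. We study existence, uniqueness, smoothing and large time behavior for data of arbitrary size. The inviscid problem is treated in \cite{EW17,PW18}.

We begin with well-posedness. Let $T_\beta(t)=e^{t(\Delta+\beta L_1)}$, and let $K_{\beta,t}=e^{t\beta L_1}G_t$ be its kernel, where $G_t$ is the heat kernel. The integral form of \eqref{eq} is
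\begin{equation}\label{mild}
\omega(t)=T_\beta(t)\omega_0-\int_0^tT_\beta(t-\tau)\dv(u\omega)(\tau)\,d\tau .
\end{equation}
For $\beta=0$, global solutions exist for all data in the space $\M$ of finite signed measures, by Cottet \cite{Cot86} and Giga, Miyakawa and Osada \cite{GMO88}. Uniqueness was proved in \cite{GMO88} for a small atomic part, by Gallay and Wayne \cite{GW05} for one Dirac mass, and by Gallagher and Gallay \cite{GG05} in general. All these works use an $L^1$ bound on $\omega(t)$. As we shall see, for $\beta\neq0$ a solution with nonzero circulation leaves $L^1$ immediately.

For $\beta\ne0$, Yoshizawa \cite[Theorem 1.1]{Yos26a} constructed global solutions for $\omega_0\in\dot H^{-1+\delta}\cap\dot H^\delta$, $0\le\delta\le\frac15$, under the condition
\begin{equation}\label{small}
|\beta|^{-\frac\delta3}\|\omega_0\|_{\dot H^{-1+\delta}}+|\beta|^{-\frac{1+\delta}3}\|\omega_0\|_{\dot H^\delta}\le C_0 .
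\end{equation}
To treat such data together with measures, we set
\[
X=\Big\{f\in L^2:\ \|f\|_X\coloneqq\|f\|_{L^2}+\int_{|\xi|\le1}\frac{|\widehat f(\xi)|}{|\xi|}\,d\xi<\infty\Big\},\qquad\Sigma=L^1+L^2 .
\]
On $X$, the operators $\B$ and $L_1$ are well defined as Fourier multipliers. The space $\M+X$ contains $L^p$ for $1\le p<2$, and $L^2\cap\dot H^{-\sigma}$ for every $\sigma>0$.

\begin{theorem}\label{thm1}
Let $\beta\ne0$ and $\omega_0\in\M+X$. Then \eqref{mild} has exactly one solution $\omega\in C((0,\infty);X)$ such that
\begin{equation}\label{class}
\sup_{0<t\le1}\big(\|\omega(t)\|_\Sigma+t^{\frac12}\|u(t)\|_{L^\infty}\big)<\infty .
\end{equation}
If $\omega_0\in X$, then $\omega\in C([0,\infty);X)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $(\delta,p_1,r_1,p_2,r_2)$ be any exponents allowed in \cite[Theorem 1.1]{Yos26a}. For every $\omega_0\in\dot H^{-1+\delta}\cap\dot H^\delta$, whether or not \eqref{small} holds, the solution of Theorem~\ref{thm1} is the unique solution of \eqref{mild} in
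\[
C([0,\infty);\dot H^{-1+\delta})\cap L^{r_1}(0,\infty;\dot W^{-1+\delta,p_1})\cap L^{r_2}(0,\infty;\dot W^{\delta,p_2}).
\]
\end{corollary}

\begin{remark}
For data of finite energy, global existence follows from the classical energy method. The difficulty in Theorem~\ref{thm1} lies in infinite energy and in large point vortices. For uniqueness we take from \cite{GG05} the splitting into large atoms and a diffuse part, and from \cite{GW05,GGL05} the entropy argument and the skew-symmetry of the linearization at the Gaussian. The theorem of \cite{GG05} does not apply here, and we give a complete proof.
\end{remark}

The second result describes the smoothing effect. It corresponds to \cite[Theorem 1.6]{Yos26a}, where \eqref{small} is assumed.

\begin{theorem}\label{thm2}
The solution of Theorem~\ref{thm1} belongs to $C((0,\infty);H^j)\cap C^1((0,\infty);C_b^j)$ for every integer $j\ge0$, and it solves \eqref{eq} classically for $t>0$. If $\omega_0\in\M$, then
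\begin{equation}\label{smooth}
\|u(t)-\B T_\beta(t)\omega_0\|_{L^2}+t^{\frac{j+1}2}\|\omega(t)\|_{\dot H^j}\le C\qquad(t>0),
\end{equation}
where $C$ depends only on $j$ and $\|\omega_0\|_\M$. Moreover, the first term in \eqref{smooth} tends to $0$ as $t\to\infty$.
\end{theorem}

We turn to large time behavior. For $\beta=0$ the solution is asymptotic to $mG_t$, where $m=\omega_0(\R^2)$ is the circulation \cite{GW05}. For $\beta\ne0$, Yoshizawa \cite[Theorem 1.7]{Yos26a} proved that
\begin{equation}\label{old}
\|\omega(t)\|_{\dot W^{s,a}}\le Ct^{-\frac s2-1+\frac1a}\big(1+|\beta|t^{\frac32}\big)^{-1+\frac2a}\qquad(s\ge0,\ 2\le a\le\infty),
\end{equation}
and that $\omega(t)-mK_{\beta,t}$ is of smaller order. The hypotheses are a smallness condition of the form \eqref{small} and
\begin{equation}\label{olddata}
\omega_0\in L^1\cap\dot H^{-1+\delta}\cap\dot H^{3-\frac2p}\cap\dot W^{-1+\delta,p'},\qquad 0\le\delta<\tfrac1{13},\quad\tfrac1p=\tfrac13+\tfrac\delta6 .
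\end{equation}
To our knowledge this is the only earlier result on enhanced decay for \eqref{eq}. Analogous results for rapidly rotating fluids in $\R^3$ are found in \cite{ET23,Yos26b}. For that system, Fujii, Li and Xu \cite{FLX26} showed that the rates obtained by interpolating between $L^2$ and $L^\infty$ are not optimal.

Our main theorem assumes only $\omega_0\in\M$. It shows in particular that for \eqref{eq} the interpolated rates are optimal. Put
\[
M^\ell_{s,a}(t)=t^{-\ell-\frac s2-1+\frac1a}\big(1+|\beta|t^{\frac32}\big)^{\ell-1+\frac2a}.
\]
Since $\dot B^s_{a,1}\hookrightarrow\dot W^{s,a}\hookrightarrow\dot B^s_{a,\infty}$, the upper and lower bounds below also hold in $\dot W^{s,a}$.

\begin{theorem}\label{thm3}
Let $\beta\neq0$, $\omega_0\in\M$ and $m=\omega_0(\R^2)$. Let $\ell\in\{0,1\}$, $1\le a\le\infty$ and
\begin{equation}\label{range}
s>\ell-3+\tfrac4a .
\end{equation}
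\begin{enumerate}
\item[(i)] There is a constant $C$, depending only on $s$, $a$ and $\|\omega_0\|_\M$, such that
\[
\|\partial_t^\ell\omega(t)\|_{\dot B^s_{a,1}}\le CM^\ell_{s,a}(t)\qquad\text{for }t\ge|\beta|^{-\frac23}.
\]
If in addition $s>-2+\frac2a$, this holds for all $t>0$.
\item[(ii)] We have
\[
\lim_{t\to\infty}M^\ell_{s,a}(t)^{-1}\big\|\partial_t^\ell\big(\omega(t)-mK_{\beta,t}\big)\big\|_{\dot B^s_{a,1}}=0 .
\]
\item[(iii)] If $m\ne0$, then $\liminf_{t\to\infty}M^\ell_{s,a}(t)^{-1}\|\partial_t^\ell\omega(t)\|_{\dot B^s_{a,\infty}}>0$.
\end{enumerate}
If $m\neq0$ and \eqref{range} fails, then $\|\partial_t^\ell\omega(t)\|_{\dot B^s_{a,1}}=\infty$ for every $t>0$. Also, for $m\ne0$ and $t>0$, we have $\omega(t)\in L^a$ if and only if $a>\frac43$.
\end{theorem}

\begin{remark}
Condition \eqref{olddata} implies $\omega_0\in L^1\cap\dot H^{-1}$; see the proof of \cite[Lemma 5.7]{Yos26a}. This forces $m=\widehat{\omega_0}(0)=0$, so the profile $mK_{\beta,t}$ vanishes for all data covered there. For $m\ne0$, Theorem~\ref{thm3} gives, as $t\to\infty$,
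\[
\|\omega(t)\|_{L^a}\asymp t^{-\frac52+\frac4a}\quad(\tfrac43<a\le\infty),\qquad\|u(t)\|_{L^\infty}\asymp\|\partial_t\omega(t)\|_{L^\infty}\asymp t^{-2}.
\]
Estimates of time derivatives were left open in \cite[Remark 1.8]{Yos26a}.
\end{remark}

\begin{remark}
When $m\ne0$, H\"older's inequality gives only $\|u\omega\|_{L^1}\lesssim t^{-1/2}$. For $a=1$ and $a=\infty$, the resulting bound on the Duhamel term has the same order as the profile. We obtain (ii) from a cancellation in the self-interaction of $K_{\beta,t}$ (Lemma~\ref{null}). It comes from the null structure which Pusateri and Widmayer \cite{PW18} exploited for the inviscid equation.
\end{remark}

\section{Preliminaries}
The scaling $\omega\mapsto L^2\omega(L^2t,Lx)$, $\beta\mapsto L^3\beta$ preserves $\|\omega_0\|_\M$ and all the statements above. \emph{From now on we assume $|\beta|=1$.} We write $\|\cdot\|_p$ for the $L^p$ norm, $K=K_{\beta,t}$, $\Lambda=\Lambda(t)=1+t^{3/2}$, and
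\[
\omega_L=T_\beta(t)\omega_0,\qquad u_L=\B\omega_L,\qquad\omega_N=\omega-\omega_L,\qquad v=\B\omega_N=u-u_L .
\]
For $t\le1$ we have $\|T_\beta(t)\dv F\|_{\dot H^{-1}}\lesssim t^{-1/2}\|F\|_\Sigma$. Under \eqref{class}, the integral in \eqref{mild} therefore converges in $\dot H^{-1}$, and
\begin{equation}\label{vloc}
\|v(t)\|_2\lesssim\sup_{0<\tau<t}\tau^{\frac12}\|u\omega(\tau)\|_\Sigma\qquad(t\le1).
\end{equation}
Similarly $\|\omega_N(t)\|_{H^{-3}}=O(t^{1/2})$, so $\omega(t)\to\omega_0$ in $\mathcal S'$ as $t\to0$.

Let $P_k=\varphi(2^{-k}D)$ be the homogeneous Littlewood--Paley projections, $\widetilde P_k=P_{k-1}+P_k+P_{k+1}$, and $\|f\|_{\dot B^s_{a,r}}=\|(2^{sk}\|P_kf\|_a)_k\|_{\ell^r}$; see \cite{BCD11}. If $\widehat f\in L^1_{\rm loc}$, then $\|f\|_a\le\|f\|_{\dot B^0_{a,1}}$. Throughout the paper,
\[
\lambda=2^k,\qquad\kappa=\lambda\sqrt t,\qquad E^\ell_a=E_a^\ell(\lambda,t)=t^{-\ell}\lambda^{2-\frac2a}\Big(1+\frac t\lambda\Big)^{\ell-1+\frac2a},\qquad E_a=E^0_a .
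\]

\begin{lemma}\label{kernel}
For $1\le a\le\infty$, $t>0$ and integers $j\ge0$,
\begin{gather}
\|P_kK\|_a+\|\widetilde P_kK\|_a\lesssim E_a\,e^{-c\kappa^2},\label{K}\\
\|\nabla^jT_\beta(t)\dv F\|_{3/2}\lesssim t^{-\frac{j+1}2}\Lambda^{\frac13}\|F\|_{3/2}.\label{T32}
\end{gather}
\end{lemma}
\begin{proof}
The kernel of $e^{t\beta L_1}P_k$ is $\lambda^2g(\lambda x)$, where $\widehat g=\varphi\,e^{i\sigma\xi_1/|\xi|^2}$ and $\sigma=\beta t/\lambda$. The Hessian determinant of $\xi_1/|\xi|^2$ is $-4|\xi|^{-6}$, so stationary phase gives $\|g\|_\infty\lesssim(1+|\sigma|)^{-1}$; this is the dispersive estimate of \cite{EW17} and \cite[Lemma 2.1]{PW18}. Also $\|g\|_1\lesssim\|g\|_2^{1/2}\||x|^2g\|_2^{1/2}\lesssim1+|\sigma|$. H\"older's inequality and the bound $\|e^{t\Delta}\widetilde P_k\|_{L^a\to L^a}\lesssim e^{-c\kappa^2}$ now yield \eqref{K}.

Interpolating between $L^1$ and $L^2$, we get
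\[
\|T_\beta(t)P_k\|_{L^{3/2}\to L^{3/2}}\lesssim(1+t/\lambda)^{\frac13}e^{-c\kappa^2}.
\]
Since $1+t/\lambda\le\Lambda(1+\kappa^{-1})$, summation in $k$ gives \eqref{T32}.
\end{proof}

We say that $f$ is \emph{$(\ell,a)$-controlled} if, for every $N$,
\[
\|P_kf(t)\|_a\le C_NE^\ell_a\,(1+\kappa)^{-N}\qquad(k\in\mathbb Z,\ t>0).
\]
We call $f$ \emph{$(\ell,a)$-negligible} if in addition $\|P_kf(t)\|_a=o(E_a^\ell)$ as $t\to\infty$, uniformly for $\kappa$ in compact subsets of $(0,\infty)$. By \eqref{K}, the kernel $K$ is $(0,a)$-controlled for all $a$, and so is $\omega_L$ if $\omega_0\in\M$.

\begin{lemma}\label{sum}
Assume \eqref{range}. If $f$ is $(\ell,a)$-controlled, then $\|f(t)\|_{\dot B^s_{a,1}}\lesssim M^\ell_{s,a}(t)$ for $t\ge1$, and for all $t>0$ if also $s>-2+\frac2a$. If $f$ is $(\ell,a)$-negligible, then $\|f(t)\|_{\dot B^s_{a,1}}=o(M^\ell_{s,a}(t))$ as $t\to\infty$.
\end{lemma}
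\begin{proof}
With $b=\ell-1+\frac2a\in[-1,2]$, we have
\[
\frac{\lambda^sE^\ell_a}{M^\ell_{s,a}}=\kappa^{s+2-\frac2a}Q^b,\qquad Q=\frac{1+t^{3/2}/\kappa}{1+t^{3/2}}\le\frac{1+\kappa}\kappa .
\]
For $t\ge1$ we have $Q\ge1/(2\kappa)$, so $Q^b\lesssim\kappa^{-b}(1+\kappa)^2$. Condition \eqref{range} says that $s+2-\frac2a>b$. Hence the dyadic sum converges, and its tails are small uniformly in $t\ge1$. For $t\le1$ we have $Q\ge\frac12$, so $Q^b\lesssim1+\kappa^{-b}$, and the sum converges under the additional condition.
\end{proof}

We next solve the equation for data in $X$.

\begin{proposition}\label{X}
For $\omega_0\in X$, equation \eqref{mild} has a unique solution in $C([0,\infty);X)$. It has the regularity stated in Theorem~\ref{thm2}, and $u\in C((0,\infty);C^j_b)$ for all $j$. If $\omega_0\in X\cap H^\infty$, this regularity extends to $t=0$. For $0\le t_0<t$,
\begin{gather}
\|\omega(t)\|_2^2+2\int_{t_0}^t\|\nabla\omega\|_2^2\,d\tau=\|\omega(t_0)\|_2^2,\label{ens}\\
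(t-t_0)^j\|\omega(t)\|_{\dot H^j}^2\le j!\,\|\omega(t_0)\|_2^2\exp\big(C_j(t-t_0)\|\omega(t_0)\|_2^2\big).\label{Hj}
\end{gather}
\end{proposition}
\begin{proof}
Let $\sigma\ge0$ and $f\in X\cap H^\sigma$. The low frequency part of $\B f$ is bounded with all its derivatives, and the rest lies in $H^{\sigma+1}$. Thus
\begin{align}
\|(\B f)g\|_{H^{\sigma-1/2}}&\lesssim\|f\|_{X\cap H^\sigma}\|g\|_{H^\sigma},\label{prod}\\
\|T_\beta(t)\dv F\|_{\dot H^{-1}\cap H^{\sigma+1/4}}&\lesssim(1+t^{-\frac78})\|F\|_{H^{\sigma-1/2}},\label{gain}
\end{align}
where the second bound follows from Plancherel's theorem. The operators $T_\beta(t)$ form a strongly continuous contraction semigroup on $X$, and $\dot H^{-1}\cap L^2\subset X$. So the case $\sigma=0$ gives local existence and uniqueness in $C([0,t_*];X)$, with $t_*$ depending only on $\|\omega_0\|_X$. Each further use of \eqref{prod} and \eqref{gain} gains a quarter of a derivative. This proves the spatial regularity, and the time regularity follows from $\partial_t\omega=\Delta\omega-u\cdot\nabla\omega-\beta u_2$.

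Let $y_j=\|\nabla^j\omega\|_2^2$. The group $e^{t\beta L_1}$ is unitary on $H^j$, and $e^{-t\beta L_1}\omega$ solves a forced heat equation in $H^j$. Hence
\[
y_j'+2y_{j+1}=-2\langle\nabla^j(u\cdot\nabla\omega),\nabla^j\omega\rangle .
\]
The case $j=0$ is \eqref{ens}. For $j\ge1$, the term without derivatives on $u$ vanishes, and for $1\le i\le j$,
\[
\|\nabla^iu\|_4\|\nabla^{j+1-i}\omega\|_4\lesssim\|\omega\|_{\dot H^{i-1/2}}\|\omega\|_{\dot H^{j+3/2-i}}\lesssim(y_0y_{j+1})^{\frac12}.
\]
Therefore $y_j'+y_{j+1}\le C_jy_0y_j$. The function $Y=\sum_{i=0}^j(t-t_0)^iy_i/i!$ then satisfies $Y'\le C_jy_0Y$, which gives \eqref{Hj}. Finally, \eqref{ens}, \eqref{prod} and \eqref{gain} give the linear inequality
\[
\|\omega(t)\|_X\le\|\omega_0\|_X+C\|\omega_0\|_2\int_0^t\big(1+(t-\tau)^{-\frac78}\big)\|\omega(\tau)\|_X\,d\tau ,
\]
so the solution is global.
\end{proof}

The last preliminary result concerns linear equations with a critical drift. Let $b\in C((0,1];C_b^j)$ for all $j$, and suppose that
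\[
\dv b=0,\qquad\|b(t)\|_\infty\le At^{-\frac12},\qquad A\ge1 .
\]
Let $S(t,\tau)$ be the evolution operator of $\partial_t+b\cdot\nabla-\Delta$. Its kernel $\Gamma(t,x;\tau,y)$ is positive, and has integral one in $x$ and in $y$. Since the drift drops out of the $L^2$ estimate, Nash's argument \cite{Nas58} gives
\begin{equation}\label{nash}
\|S(t,\tau)f\|_p\le C(t-\tau)^{\frac1p-\frac1q}\|f\|_q\qquad(1\le q\le p\le\infty)
\end{equation}
with an \emph{absolute} constant $C$.

The bound \eqref{gauss} below is due to Carlen and Loss \cite{CL95}. The bound \eqref{Sdiv} replaces Osada's H\"older estimate \cite{Osa87} and the estimates for Oseen drifts used in \cite{GG05}. We prove it by doubling the variables as in \cite{IL90}, with a concave modulus of the type used by Eberle \cite{Ebe16}.

\begin{proposition}\label{drift}
There are $C>0$ and $\theta\in(0,\frac14)$, depending only on $A$, such that for $0<\tau<t\le1$ and $1\le p\le\infty$,
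\begin{gather}
\Gamma(t,x;\tau,y)\le\frac C{t-\tau}\exp\Big(-\frac{|x-y|^2}{5(t-\tau)}\Big),\label{gauss}\\
\|S(t,\tau)\dv F\|_p\le C(t-\tau)^{-\frac12}\Big(\frac t\tau\Big)^{\frac12-\frac\theta p}\|F\|_p .\label{Sdiv}
\end{gather}
Moreover, $\Gamma(t,x;\tau,\cdot)$ converges in $C_0\cap L^2$ as $\tau\to0$.
\end{proposition}
\begin{proof}
Let $\overline\Gamma$ be the right-hand side of \eqref{gauss}, and let $\varrho=|x-y|/\sqrt{t-\tau}$. Then
\[
(\partial_t+b\cdot\nabla-\Delta)\overline\Gamma\ge\frac{\varrho^2-10A\varrho-5}{25(t-\tau)}\,\overline\Gamma\ge0\qquad\text{if }\varrho\ge10A+3 .
\]
For large $C$, \eqref{nash} gives $\Gamma<\overline\Gamma$ where $\varrho\le10A+3$. So $(\Gamma-\overline\Gamma)_+$ is a subsolution, and its $L^1_x$ norm is nonincreasing. This norm tends to $0$ as $t\downarrow\tau$, because $b$ is bounded near time $\tau$ and hence $\|\Gamma-G_{t-\tau}(\cdot-y)\|_{L^1_x}\to0$. This proves \eqref{gauss}.

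For $t\le2\tau$, \eqref{Sdiv} follows from Duhamel's formula for the heat equation and the singular Gronwall inequality, since $|b|\le A\tau^{-1/2}$ on an interval of length at most $\tau$. For $t\ge2\tau$ and $p=\infty$, it then follows from the maximum principle. By interpolation and duality, it remains to prove
\begin{equation}\label{grad}
\|\nabla\phi(\tau)\|_\infty\le C\tau^{-\frac12}(\tau/t)^\theta\qquad(\tau\le t/2),
\end{equation}
where $\partial_\tau\phi+b\cdot\nabla\phi+\Delta\phi=0$, $\phi(t)\in C_0$ and $\|\phi(t)\|_\infty\le1$.

Put $\theta=\frac12e^{-12A^2}$ and $\psi(\varrho)=A^{-1}(1-e^{-A\varrho})+\theta\varrho$. For all $\varrho\ge0$,
\begin{equation}\label{psi}
\theta\psi+\big(2A-\tfrac\varrho2\big)\psi'+4\psi''\le\theta\big(3A-\tfrac\varrho4\big)-2Ae^{-A\varrho}<0 .
\end{equation}
Let $\Omega(\tau,r)=C_1(\tau/t)^\theta\psi(r/\sqrt\tau)$ and
\[
\Psi(\tau,x,y)=\phi(\tau,x)-\phi(\tau,y)-\Omega(\tau,|x-y|).
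\]
The case $t=2\tau$ of \eqref{Sdiv} gives $\|\nabla\phi(t/2)\|_\infty\le Ct^{-1/2}$. Since $\psi(\varrho)\ge\theta\varrho$, we have $\Psi\le0$ at $\tau=t/2$ for a suitable $C_1=C_1(A)$.

Suppose that $\Psi$ is positive somewhere in $[\tau_0,t/2]\times\R^4$, where $\tau_0>0$. Since $\phi$ vanishes at infinity and $\psi$ is unbounded, $\Psi$ attains its maximum there, at a point with $\tau<t/2$ and $x\ne y$. At this point $\partial_\tau\Psi\le0$ and $\nabla\phi(x)=\nabla\phi(y)=\Omega_re$, where $e=(x-y)/|x-y|$. The second derivatives in the directions $(e,-e)$ and $(e^\perp,e^\perp)$ give $\Delta\phi(x)-\Delta\phi(y)\le4\Omega_{rr}$. Hence, by \eqref{psi},
\[
\partial_\tau\Psi\ge-\Omega_\tau-2A\tau^{-\frac12}\Omega_r-4\Omega_{rr}>0,
\]
a contradiction. Thus $\Psi\le0$, and \eqref{grad} follows on letting $y\to x$.

Finally, apply \eqref{grad} to $\phi(\tau)=\Gamma(t,x;\tau,\cdot)$ with final time $t/2$. Then $\|b\cdot\nabla\phi(\tau)\|_\infty=O(\tau^{\theta-1})$ is integrable at $0$. By Duhamel's formula, $\phi(\tau)$ converges uniformly as $\tau\to0$. By \eqref{gauss} it also converges in $L^2$.
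\end{proof}

Thus $S(t,0)$ is defined on $\M+L^2$, and \eqref{nash} and \eqref{gauss} hold for $\tau=0$. If $f_\tau$ is bounded in $\Sigma$ and $f_\tau\to f_0$ in $\mathcal S'$, then $S(t,\tau)f_\tau\to S(t,0)f_0$ pointwise. Duhamel's formula for $S$ may therefore be started at time $0$. We also note that \eqref{Sdiv} implies
\begin{equation}\label{Sint}
\int_0^t\|S(t,\tau)\dv F(\tau)\|_Z\,d\tau\le C\sup_{\tau<t}\tau^{\frac12}\|F(\tau)\|_Z\qquad\text{for }Z=L^1,\ L^2,\ \Sigma .
\end{equation}

\section{Proof of Theorem~\ref{thm1}}
We shall use the inequality $\|\B f\|_\infty\lesssim\|f\|_1^{1/2}\|f\|_\infty^{1/2}$ and the splitting
\begin{equation}\label{split}
\B f=e^\Delta\B f+J*f,\qquad J(x)=\frac{(-x_2,x_1)}{2\pi|x|^2}e^{-|x|^2/4}\in L^1\cap L^{4/3}.
\end{equation}

\subsection{Existence}
\begin{lemma}\label{apriori}
Let $R\ge1$, and let $\omega_0\in X\cap H^\infty$ satisfy $\|\omega_0\|_{\M+X}\le R$. There is $T_0=T_0(R)\in(0,1]$ such that
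\begin{equation}\label{local}
\|\omega(t)\|_\Sigma+t^{\frac12}\|u(t)\|_\infty+\|v(t)\|_2+t^{\frac{j+1}2}\|\omega(t)\|_{\dot H^j}\le C(j,R)
\end{equation}
for $0<t\le T_0$ and all integers $j\ge0$.
\end{lemma}
\begin{proof}
For $t_*\le1$, let $W=\sup_{t\le t_*}\|\omega\|_\Sigma$ and $A=\sup_{t\le t_*}t^{1/2}\|u\|_\infty$. The implicit constants in this proof are absolute. By \eqref{vloc}, $\|v\|_2\lesssim AW$.

The function $\omega^\flat=e^\Delta\omega_L$ satisfies $\|\omega^\flat\|_{H^1}+\|\B\omega^\flat\|_\infty\lesssim R$, and
\[
(\partial_t+u\cdot\nabla-\Delta)(\omega-\omega^\flat)=-\beta(v+J*\omega_L)_2-u\cdot\nabla\omega^\flat .
\]
The $L^2$ norm of the right-hand side is at most $C(AW+R(1+A)t^{-1/2})$. The evolution operator with drift $u$ is a contraction on $\Sigma$, so
\[
W\lesssim R+t_*^{1/2}(AW+RA).
\]
Next, \eqref{nash} applied to $(\partial_t+u\cdot\nabla-\Delta)\omega=-\beta u_2$ gives $\|\omega\|_\infty\lesssim R/t+At^{1/2}$. Cutting $J$ at $|x|=t^{1/2}$, we find $\|J*\omega\|_\infty\lesssim t^{1/2}\|\omega\|_\infty+t^{-1/2}W$. Since $u=\B\omega^\flat+e^\Delta v+J*\omega$, it follows that
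\[
A\lesssim R+W+t_*^{1/2}(A+AW).
\]
Thus $Y=A+W$ satisfies $Y\lesssim R+t_*^{1/2}(R+Y)^2$. It is continuous in $t_*$, and $Y(0+)\le R$. Hence $Y\lesssim R$ up to $T_0=cR^{-2}$. Finally, $\|\omega\|_2^2\lesssim W^2+W\|\omega\|_\infty\le C(R)/t$, and \eqref{Hj} with $t_0=t/2$ bounds the derivatives.
\end{proof}

Let $\omega_0\in\M+X$, and let $\omega^n$ be the solution with datum $e^{\Delta/n}\omega_0$. The bounds \eqref{local} are uniform in $n$. By the equation, they also bound $\partial_t\omega^n$ on $[\eps,T_0]\times\R^2$. So a subsequence converges locally uniformly on $(0,T_0]\times\R^2$ to a function $\omega$.

For each $t\in(0,T_0]$, we have $\omega_L^n(t)\to\omega_L(t)$ in $X\cap H^j$, and $\omega^n_N(t)\rightharpoonup\omega_N(t)$ in $\dot H^{-1}\cap H^j$. Hence $\omega(t)\in X$, the velocities $u^n(t)$ converge locally uniformly to $\B\omega(t)$, and $u^n\omega^n(t)\rightharpoonup u\omega(t)$ in $L^2$. The limit satisfies \eqref{local}. We test \eqref{mild} with a Schwartz function and use $\|u^n\omega^n(\tau)\|_\Sigma\le C\tau^{-1/2}$. Dominated convergence then shows that $\omega$ solves \eqref{mild}. By \eqref{gain}, $\omega\in C((0,T_0];X)$, and Proposition~\ref{X} continues it to all times.

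If $\omega_0\in X$, the solution of Proposition~\ref{X} itself satisfies \eqref{class}, by \eqref{Hj} and the bound $\|u\|_\infty\lesssim\|\omega\|_{X\cap H^1}$.

\subsection{Uniqueness}
Write $\omega_0=\mu+f$ with $\mu\in\M$ and $f\in X$. Let $\omega$ and $\widetilde\omega$ be two solutions. By Proposition~\ref{X} they are classical for $t>0$, and it suffices to show that they agree on some interval $(0,t_*]$.

Choose $A\ge1$ larger than $\|\mu\|_\M+\|f\|_X$ and than the quantity \eqref{class} for both solutions. \emph{Implicit constants in this subsection depend only on $A$.} Let $S$ be the evolution operator with drift $u$. A tilde marks the objects built from $\widetilde\omega$, and $[g]=g-\widetilde g$. We consider times $t\le t_*\le1$ and set
\[
D=\sup_{0<t\le t_*}t^{\frac12}\|[u](t)\|_\infty<\infty .
\]

\medskip\noindent\emph{Step 1. The contribution of $f$ and of the Coriolis term.}
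Put $\rho=S(t,0)\mu$, $r=\omega-\rho$ and $h=\B r$. By \eqref{split},
\[
r=S(t,0)f-\beta\int_0^tS(t,\tau)u_2\,d\tau,\qquad h=e^\Delta u-e^\Delta\B\rho+J*r .
\]
The integral is $O(t^{1/2})$ in $L^\infty$. Hence $\|r\|_\infty\lesssim t^{-1/2}$ and $\|r\|_{L^4+L^\infty}\lesssim t^{-1/4}$. Also $\|e^\Delta u\|_\infty\lesssim1$ by \eqref{vloc}, and $\|e^\Delta\B\rho\|_\infty\lesssim\|\rho\|_1\lesssim1$. This proves the first of the estimates
\begin{equation}\label{h}
\|h\|_\infty\lesssim t^{-\frac14},\qquad\|[h]\|_\infty\lesssim t^{-\frac14}D .
\end{equation}
We now prove the second one for small $t_*$. For $g=\omega$ and for $g=r$,
\begin{equation}\label{diff}
[g](t)=-\int_0^tS(t,\tau)\big(\dv([u]\widetilde g)+\beta[u_2]\big)\,d\tau .
\end{equation}
The same formula without the last term holds for $g=S(t,0)\nu$, $\nu\in\M$. In particular $\|[\rho]\|_1\lesssim D$, by \eqref{Sint}.

Let $D_2=\sup_{t\le t_*}\|[u]\|_2$. This is finite because $[u]=[v]$. By \eqref{diff} and \eqref{Sint}, $\|[\omega]\|_\Sigma\lesssim D+t_*D_2$. The proof of \eqref{vloc} gives
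\[
D_2\lesssim\sup_{\tau\le t_*}\tau^{\frac12}\|[u\omega]\|_\Sigma\lesssim D+t_*D_2 ,
\]
so $D_2\lesssim D$ for small $t_*$. Consequently
\[
\|[u]\widetilde r\|_2\lesssim\|[u]\|_\infty\|f\|_2+\tau^{\frac12}\|[u]\|_2\lesssim\tau^{-\frac12}D,
\]
and \eqref{diff} gives $\|[r]\|_2\lesssim D$. Restarting \eqref{diff} at time $t/2$, we obtain
\[
\|[r](t)\|_\infty\lesssim t^{-\frac12}D+D\int_{t/2}^t\big((t-\tau)^{-\frac12}\tau^{-1}+\tau^{-\frac12}\big)d\tau\lesssim t^{-\frac12}D .
\]
Therefore $\|[h]\|_\infty\lesssim\|[u]\|_2+\|[\rho]\|_1+\|[r]\|_4\lesssim t^{-1/4}D$.

\medskip\noindent\emph{Step 2. The diffuse part of $\mu$.}
Let $g=S(t,0)\nu$ with $\|\nu\|_\M\le A$, and let $0<\gamma\le\frac12$. Then
\begin{equation}\label{nu}
\|[g]\|_1\lesssim D,\qquad t\|[g](t)\|_\infty\lesssim D\Big(\gamma^\theta+\gamma^{-1}\sup_{\tau\le t}\tau\|\widetilde g(\tau)\|_\infty\Big).
\end{equation}
The first bound follows from \eqref{Sint}. For the second, split the integral in \eqref{diff} at $\tau=\gamma t$. On $(0,\gamma t)$, write $S(t,\tau)=S(t,\frac34t)S(\frac34t,\tau)$, and use \eqref{nash} and then \eqref{Sdiv} with $p=1$. This part is at most $Ct^{-1}D\int_0^{\gamma t}(\tau/t)^\theta\,d\tau/\tau$. On $(\gamma t,t)$, use \eqref{Sdiv} with $p=\infty$.

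Fix $0<\eps<\frac14$ and write $\mu=\sum_{i=1}^n\alpha_i\delta_{z_i}+\mu_0$, where the sum contains exactly the atoms with $|\alpha_i|>\eps$. Note that $\sum|\alpha_i|\le A$. Below, $o(1)$ refers to the limit $t_*\to0$ with $\eps$ fixed.

Let $\rho_0=S(t,0)\mu_0$. Since $\limsup_{\varrho\to0}\sup_x|\mu_0|(B_\varrho(x))\le\eps$, the bound \eqref{gauss} gives $\tau\|\widetilde\rho_0(\tau)\|_\infty\lesssim\eps$ for small $t_*$. Taking $\gamma=\sqrt\eps$ in \eqref{nu}, we get
\begin{equation}\label{diffuse}
t^{\frac12}\|\B[\rho_0]\|_\infty\lesssim\eps^{\theta/4}D .
\end{equation}

\medskip\noindent\emph{Step 3. Each large atom starts as a Gaussian.}
Let $\sigma=\log t$, $G=G_1$ and $\|g\|_G=\|G^{-1/2}g\|_2$. Define
\[
w_i(\sigma,y)=t\,\Gamma(t,z_i+\sqrt t\,y;0,z_i),\qquad V_i(\sigma,y)=\sqrt t\,u(t,z_i+\sqrt t\,y)-\alpha_i\B w_i(\sigma,y).
\]
We drop the index $i$ when no confusion can arise. Then $0<w\lesssim e^{-|y|^2/5}$, $\int w=1$, $\dv V=0$, and
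\begin{equation}\label{w}
\partial_\sigma w+(\alpha\B w+V)\cdot\nabla w=\dv\big(G\nabla(w/G)\big).
\end{equation}
By interior parabolic estimates, the derivatives of $w$ are $O(e^{-|y|^2/6})$, locally uniformly in $\sigma$. This justifies the integrations by parts below.

Splitting the Biot--Savart integral at $|y'|=|y|/2$ shows that
\begin{equation}\label{BSdecay}
|\B g(y)|\lesssim(1+|y|)^{-1}(\|g\|_\infty+\|g\|_G).
\end{equation}
Together with \eqref{gauss} and \eqref{h}, this gives
\[
|V_i(\sigma,y)|\lesssim t^{\frac14}+\int_{z\ne z_i}\Big(1+\Big|y+\frac{z_i-z}{\sqrt t}\Big|\Big)^{-1}d|\mu|(z).
\]
So $V$ is bounded and tends to $0$ locally uniformly as $\sigma\to-\infty$. In particular, $\|V/(1+|y|)\|_\infty\to0$.

Let $H=\int w\log(w/G)$ and $I=\int w|\nabla\log(w/G)|^2$. The Csisz\'ar--Kullback and logarithmic Sobolev inequalities state that $\frac12\|w-G\|_1^2\le H\le I$; see \cite[(3.2)]{GGL05}. The Biot--Savart kernel is odd and orthogonal to its argument, so
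\begin{equation}\label{anti}
\int g\,(\B g\cdot y)\,dy=0
\end{equation}
for bounded and rapidly decaying $g$. Therefore
\[
H'=-I+\frac12\int w\,V\cdot y\,dy\le-H+o(1).
\]
The Gaussian bound on $w$ shows that $H$ is bounded. Hence $H\to0$ as $\sigma\to-\infty$, and so $w\to G$ in $L^1$. Using $|w-G|\lesssim e^{-|y|^2/5}$ once more, we conclude that
\begin{equation}\label{toG}
\|w-G\|_G+\|\B(w-G)\|_\infty=o(1).
\end{equation}
The same holds for $\widetilde w$.

\medskip\noindent\emph{Step 4. The difference of the atomic parts.}
Let $g=[w_i]$. Then $\int g=0$, and \eqref{w} gives
\begin{gather*}
\partial_\sigma g-\dv\big(G\nabla(g/G)\big)+\alpha\big(\B G\cdot\nabla g+\B g\cdot\nabla G\big)=-\dv\mathcal R,\\
\mathcal R=\big(\alpha\B(w-G)+V\big)g+\alpha(\widetilde w-G)\B g+[V]\widetilde w .
\end{gather*}
Multiply by $g/G$ and integrate. The term containing $\B G$ vanishes because $\B G\cdot y=0$, and the term containing $\nabla G$ vanishes by \eqref{anti}. Thus
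\[
\frac12\frac d{d\sigma}\|g\|_G^2+\mathcal E\le\|\mathcal R\|_G\,\mathcal E^{\frac12},\qquad\mathcal E=\int G\,|\nabla(g/G)|^2\,dy .
\]
With $q=G^{-1/2}g$, we have $\mathcal E=\int|\nabla q|^2+(\frac{|y|^2}{16}-\frac12)q^2$. This harmonic oscillator has eigenvalues $0,\frac12,1,\dots$, and $q$ is orthogonal to its ground state $G^{1/2}$. Hence
\[
\|g\|_G^2\le2\mathcal E,\qquad\|(1+|y|)g\|_G\lesssim\mathcal E^{\frac12},\qquad\|\B g\|_\infty\lesssim\|g\|_1+\|g\|_4\lesssim\mathcal E^{\frac12}.
\]
By Step 3, $\|\mathcal R\|_G\le o(1)\mathcal E^{1/2}+\|[V]\widetilde w\|_G$. For small $t_*$ it follows that
\[
\frac d{d\sigma}\|g\|_G^2+\frac12\|g\|_G^2\le2\|[V]\widetilde w\|_G^2 .
\]
Since $\|g\|_G$ is bounded, we may integrate from $-\infty$. This yields
\begin{equation}\label{atom}
\sup_{\sigma\le\log t_*}\|[w_i]\|_G\le2\sup_{\sigma\le\log t_*}\|[V_i]\widetilde w_i\|_G .
\end{equation}

We apply \eqref{atom} twice. First, \eqref{nu} with $\gamma=\frac12$ gives $\|[w_i]\|_1+\|[w_i]\|_\infty\lesssim D$. So $\|[V_i]\|_\infty\lesssim D$, and \eqref{atom} yields $\|[w_i]\|_G\lesssim D$. By \eqref{BSdecay}, $|\B[w_i](y)|\lesssim D/(1+|y|)$ for every $i$. Second, we insert this bound in
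\[
[V_i](y)=\sqrt t\,\big([h]+\B[\rho_0]\big)(z_i+\sqrt t\,y)+\sum_{j\ne i}\alpha_j\,\B[w_j]\Big(y+\frac{z_i-z_j}{\sqrt t}\Big).
\]
By \eqref{h}, \eqref{diffuse} and dominated convergence, \eqref{atom} now gives
\[
\|[w_i]\|_1\le\|[w_i]\|_G\le\big(C\eps^{\theta/4}+o(1)\big)D .
\]
Hence $\|\B[w_i]\|_\infty\le(C\eps^{\theta/8}+o(1))D$. Adding all contributions to $[u]$, and using $\sum|\alpha_i|\le A$, we arrive at
\[
D\le\big(C\eps^{\theta/8}+o(1)\big)D ,
\]
where $C$ and $\theta$ depend only on $A$. Choosing first $\eps$ and then $t_*$ small, we obtain $D=0$. Theorem~\ref{thm1} is proved. \qed

\section{Proof of Theorem~\ref{thm2}}
The regularity assertions follow from Proposition~\ref{X}. For the global bounds we estimate the energy of $v=u-u_L$, as is done for infinite energy Navier--Stokes flows in \cite{GP02}. For $\beta=0$ and $m\ne0$, the quantity $\|u_L\|_4^4$ behaves like $1/t$. Dispersion makes it integrable at infinity, and this is why no smallness is needed.

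\begin{lemma}\label{energy}
Let $\omega$ be as in Theorem~\ref{thm1}. Assume that $U=\int_{t_0}^\infty\|u_L\|_4^4\,dt<\infty$ for some $t_0>0$. Then
\[
\sup_{t\ge t_0}\|v(t)\|_2^2+\int_{t_0}^\infty\|\nabla v\|_2^2\,dt\le C\big(1+\|v(t_0)\|_2^2\big)e^{CU},\qquad\lim_{t\to\infty}\|v(t)\|_2=0 .
\]
\end{lemma}
\begin{proof}
For $t>0$ we have $\B\dv(u\omega)=\mathbb P(u\cdot\nabla u)\in H^\infty$, where $\mathbb P$ is the Leray projection. Thus, for $t\ge t_1>0$,
\begin{equation}\label{vmild}
v(t)=T_\beta(t-t_1)v(t_1)-\int_{t_1}^tT_\beta(t-\tau)\mathbb P\dv(u\otimes u)\,d\tau .
\end{equation}
As in Proposition~\ref{X}, the unitary group $e^{t\beta L_1}$ does not contribute to the energy identity. So
\[
\frac12\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2=\langle u\cdot\nabla v,u_L\rangle\le(\|u_L\|_4+\|v\|_4)\|u_L\|_4\|\nabla v\|_2 .
\]
By $\|v\|_4^2\lesssim\|v\|_2\|\nabla v\|_2$ and Young's inequality,
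\[
\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2\le C\|u_L\|_4^4\big(1+\|v\|_2^2\big).
\]
This proves the first assertion, and it shows that $u\in L^4((t_0,\infty)\times\R^2)$. By the linear energy estimate, the $L^2$ norm of the integral in \eqref{vmild} is at most $C\|u\|^2_{L^4((t_1,\infty)\times\R^2)}$. Letting $t\to\infty$ and then $t_1\to\infty$ gives the second assertion.
\end{proof}

Let $\omega_0\in\M$ and $R=1+\|\omega_0\|_\M$. On $(0,T_0]$, the bound \eqref{smooth} is contained in \eqref{local}. Lemma~\ref{sum} with $(s,a)=(-1,4)$ gives $\|u_L\|_4^4\lesssim R^4t^{-1}\Lambda^{-2}$. So Lemma~\ref{energy} applies with $t_0=T_0$, and it proves the assertions on $v$. For $t\ge2T_0$, the monotonicity \eqref{ens} gives
\[
\frac t2\|\omega(t)\|_2^2\le2\int_{t/2}^t\big(\|\omega_L\|_2^2+\|\nabla v\|_2^2\big)d\tau\le C(R).
\]
On $[T_0,2T_0]$ we use \eqref{ens} directly. Finally, \eqref{Hj} with $t_0=t/2$ bounds the derivatives. \qed

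\section{Proof of Theorem~\ref{thm3}}
In this section $\omega_0\in\M$ and $\N=\dv(u\omega)$. The constants in upper bounds depend on the data only through $\|\omega_0\|_\M$.

\subsection{Temporal decay of the nonlinear term}
The velocity need not belong to $L^2$. We compensate for this by estimating $\omega$ in $L^{3/2}$.

\begin{lemma}\label{L1}
For all $t>0$ and integers $j\ge0$, we have $\|\nabla^j(u\omega)(t)\|_1\lesssim t^{-\frac{j+1}2}$.
\end{lemma}
\begin{proof}
Lemma~\ref{sum} gives
\[
\|u_L\|_6\lesssim t^{-\frac13},\qquad\|u_L\|_3\lesssim t^{-\frac16}\Lambda^{-\frac13},\qquad\|\nabla^j\omega_L\|_{3/2}\lesssim t^{-\frac j2-\frac13}\Lambda^{\frac13}.
\]
By \eqref{smooth}, $\|\nabla^iv\|_2\lesssim t^{-i/2}$ for $i\ge0$. The Gagliardo--Nirenberg inequality then gives $\|\nabla^iu\|_6\lesssim t^{-\frac i2-\frac13}$. Hence $\|\nabla^j(u\omega)\|_{3/2}\lesssim t^{-\frac j2-\frac56}$, and by \eqref{T32},
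\[
\|\nabla^j\omega_N\|_{3/2}\lesssim\Lambda^{\frac13}\Big(t^{-\frac{j+1}2}\int_0^{t/2}\tau^{-\frac56}d\tau+t^{-\frac j2-\frac56}\int_{t/2}^t(t-\tau)^{-\frac12}d\tau\Big)\lesssim t^{-\frac j2-\frac13}\Lambda^{\frac13}.
\]
The powers of $\Lambda$ cancel in the estimate
\[
\|u\nabla^j\omega\|_1\le\|u_L\|_3\|\nabla^j\omega\|_{3/2}+\|v\|_2\|\nabla^j\omega\|_2\lesssim t^{-\frac{j+1}2}.
\]
The other terms in the Leibniz formula are bounded by $\|\nabla^iu\|_2\|\nabla^{j-i}\omega\|_2$ with $i\ge1$, and \eqref{smooth} applies to them.
\end{proof}

\subsection{Temporal decay of $\dot B^s_{a,1}$-norms}
\begin{lemma}\label{duh}
Let $N\ge0$, and let $\eps(\tau)\ge0$ be a bounded function. Assume that for all $k$ and $\tau$,
\begin{equation}\label{N1}
\|P_k\N(\tau)\|_1\le\eps(\tau)\lambda\tau^{-\frac12}(1+\lambda\sqrt\tau)^{-N}.
\end{equation}
Then, for $1\le a<\infty$,
\[
\|P_k\omega_N(t)\|_a\lesssim\bar\eps(t)E_a\,(1+\kappa)^{1-N},\qquad\bar\eps(t)=t^{-\frac12}\int_0^{t/2}\eps(\tau)\frac{d\tau}{\sqrt\tau}+\sup_{[t/2,t]}\eps .
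\]
The same holds for $a=\infty$ if, in addition,
\begin{equation}\label{N43}
\|P_k\N(\tau)\|_{4/3}\le\eps(\tau)\lambda\tau^{-\frac34}\Lambda(\tau)^{-\frac12}(1+\lambda\sqrt\tau)^{-N}.
\end{equation}
\end{lemma}
\begin{proof}
We apply Young's inequality and \eqref{K} to
\[
P_k\omega_N(t)=-\int_0^t(\widetilde P_kK_{\beta,t-\tau})*P_k\N(\tau)\,d\tau .
\]
For every $a$, the integral over $(0,t/2)$ is at most $C\bar\eps E_a\kappa e^{-c\kappa^2}$. If $a<\infty$, then $-1+\frac2a>-1$, so that $\int_0^tE_a(\lambda,\tau)\,d\tau\lesssim tE_a(\lambda,t)$. The integral over $(t/2,t)$ is then at most $C\bar\eps E_a\kappa(1+\kappa)^{-N}$.

If $a=\infty$, we use $L^4*L^{4/3}\subset L^\infty$ on $(t/2,t)$. This gives $C\bar\eps(1+\kappa)^{-N}$ times
\[
tE_4\,\lambda t^{-\frac34}\Lambda^{-\frac12}=E_\infty\Big(\frac{\kappa+t^{3/2}}{1+t^{3/2}}\Big)^{\frac12}\le E_\infty(1+\kappa)^{\frac12}.\qedhere
\]
\end{proof}

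By Lemma~\ref{L1}, condition \eqref{N1} holds for every $N$ with a constant $\eps$. So $\omega$ is $(0,a)$-controlled for $1\le a<\infty$. Lemma~\ref{sum} with $a=4$ now gives $\|\nabla^iu\|_4\lesssim t^{-\frac i2-\frac14}\Lambda^{-\frac12}$ for $i\ge0$. Together with \eqref{smooth}, this yields
\[
\|\nabla^j(u\omega)\|_{4/3}\lesssim t^{-\frac j2-\frac34}\Lambda^{-\frac12}.
\]
So \eqref{N43} also holds for every $N$, and $\omega$ is $(0,\infty)$-controlled.

For the time derivative, Bernstein's inequality gives
\begin{equation}\label{time}
\begin{aligned}
\|(\Delta+\beta L_1)P_kg\|_a&\lesssim t^{-1}(1+t/\lambda)(1+\kappa)^2\|P_kg\|_a,\\
\|P_k\N\|_a&\lesssim\lambda^{2-\frac2a}\|P_k\N\|_1\le E^1_a\,t\,\|P_k\N\|_1 .
\end{aligned}
\end{equation}
Thus $\partial_t\omega=(\Delta+\beta L_1)\omega-\N$ is $(1,a)$-controlled for all $a$. Part (i) follows from Lemma~\ref{sum}.

\subsection{Asymptotics of the solution}
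The next lemma shows that the self-interaction of $K$ is smaller than the bounds \eqref{N1} and \eqref{N43} by a factor $t^{-3/2}$.

\begin{lemma}\label{null}
Let $\N_K=\dv(K\,\B K)$. For $t\ge1$ and $k\in\mathbb Z$,
\[
\|P_k\N_K\|_1\lesssim\lambda t^{-2},\qquad\|P_k\N_K\|_{4/3}\lesssim\lambda t^{-\frac94}\Lambda^{-\frac12}.
\]
\end{lemma}
\begin{proof}
Identify frequencies with complex numbers. Fix $\xi\ne0$, and write $\zeta=\xi-\eta$ and $\eta\times\zeta=\eta_1\zeta_2-\eta_2\zeta_1$. Symmetrizing in $\eta$ and $\zeta$ as in \cite{PW18}, we have
\[
(2\pi)^2\widehat{\N_K}(\xi)=\int\frac{(\eta\times\zeta)(|\zeta|^2-|\eta|^2)}{2|\eta|^2|\zeta|^2}\,e^{-t(|\eta|^2+|\zeta|^2)}e^{it\beta\Phi}\,d\eta,
\]
where $\Phi=\operatorname{Re}(\eta^{-1}+\zeta^{-1})$. Since $\bar\xi(\zeta-\eta)=|\zeta|^2-|\eta|^2+2i\,\eta\times\zeta$, the fraction equals $(Z-\bar Z)/(16i)$, where
\[
Z=\frac{\bar\xi^2(\zeta-\eta)^2}{|\eta|^2|\zeta|^2}=\frac{\bar\xi^2}\xi\cdot\frac{(\zeta-\eta)\eta\zeta}{\bar\eta\bar\zeta}\cdot\Big(\frac1{\eta^2}-\frac1{\zeta^2}\Big).
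\]
The last factor equals $-2\partial_\eta\Phi$, with $\partial_\eta=\frac12(\partial_{\eta_1}-i\partial_{\eta_2})$.

Remove the discs $|\eta|<\eps$ and $|\zeta|<\eps$ from the integral. We integrate by parts, using $\partial_\eta$ in the term with $Z$ and $\partial_{\bar\eta}$ in the term with $\bar Z$. The middle factor of $Z$ is bounded near $\eta=0$ and near $\zeta=0$, so the boundary terms are $O(\eps)$. Letting $\eps\to0$, we obtain the absolutely convergent formula
\begin{gather*}
(2\pi)^2\widehat{\N_K}(\xi)=-\frac1{8\beta t}\int\Big(\frac{\bar\xi^2}\xi\,q-\frac{\xi^2}{\bar\xi}\,\bar q\Big)\widehat K(\eta)\widehat K(\zeta)\,d\eta,\\
q=\frac{\eta^2-4\eta\zeta+\zeta^2+t\eta\zeta|\zeta-\eta|^2}{\bar\eta\bar\zeta}.
\end{gather*}
Hence $\N_K$ is a finite sum of terms of the form
\[
t^{-1+\frac{j+l}2}\,a_0(D)\big(a_1(D)K\cdot a_2(D)K\big),\qquad(j,l)\in\{(1,-1),(0,0),(2,0),(1,1)\},
\]
where $a_0,a_1,a_2$ are smooth away from $0$ and homogeneous of degrees $1,j,l$. The operator $P_ka_0(D)$ has norm $O(\lambda)$ on every $L^p$. By Lemma~\ref{sum},
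\begin{align*}
\|a_1(D)K\|_{3/2}\|a_2(D)K\|_3&\lesssim t^{-\frac{j+l}2-1},\\
\|a_1(D)K\|_2\|a_2(D)K\|_4&\lesssim t^{-\frac{j+l}2-\frac54}\Lambda^{-\frac12}.
\end{align*}
H\"older's inequality finishes the proof.
\end{proof}

Let $d=\omega-mK$. It is $(0,a)$-controlled for all $a$. Since $\widehat{\omega_0}$ is continuous and $\widehat{\omega_0}(0)=m$, the estimate
\begin{equation}\label{d2}
\lambda^{-1}\|P_kd(t)\|_2\lesssim\sup_{|\xi|\le C\lambda}|\widehat{\omega_0}(\xi)-m|+\|P_kv(t)\|_2
\end{equation}
and Theorem~\ref{thm2} show that $d$ is $(0,2)$-negligible. The function $\log E_a$ is affine in $1/a$. Interpolating with $a=1$ and $a=\infty$, we see that $d$ is $(0,a)$-negligible for $1<a<\infty$.

To reach the endpoints, write
\[
\N=m^2\N_K+\dv F,\qquad F=\omega\,\B d+m\,d\,\B K .
\]
By Lemma~\ref{sum}, as $t\to\infty$,
\begin{align*}
\|F\|_1&\le\|\B d\|_3\|\omega\|_{3/2}+|m|\,\|\B K\|_3\|d\|_{3/2}=o(t^{-\frac12}),\\
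\|F\|_{4/3}&\le\|\B d\|_4\|\omega\|_2+|m|\,\|\B K\|_4\|d\|_2=o(t^{-\frac34}\Lambda^{-\frac12}).
\end{align*}
Combined with Lemma~\ref{null}, this shows that \eqref{N1} and \eqref{N43} hold for $N=0$ with a bounded function $\eps(\tau)$ tending to $0$ as $\tau\to\infty$. Then $\bar\eps(t)\to0$. By Lemma~\ref{duh}, $\omega_N$ is $(0,a)$-negligible for all $1\le a\le\infty$.

The same is true of $\omega_L-mK$. Indeed, \eqref{K} gives
\[
\|P_k(\omega_L-mK)\|_a\lesssim E_a\int\|\check\varphi(\cdot-\lambda y)-\check\varphi\|_1\,d|\omega_0|(y),
\]
and the integral tends to $0$ as $\lambda\to0$. So $d$ is $(0,a)$-negligible for all $a$. By \eqref{time}, $\partial_td=(\Delta+\beta L_1)d-\N$ is $(1,a)$-negligible for all $a$. Part (ii) follows from Lemma~\ref{sum}.

\subsection{Optimality}
Let $m\ne0$. We consider two regimes:
\begin{enumerate}
\item[(a)] $t\to\infty$, with $k$ chosen so that $1\le\kappa<2$;
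\item[(b)] $t>0$ fixed and $k\to-\infty$.
\end{enumerate}
In both regimes we eventually have $\kappa\le2$ and $\lambda\le t$. Since $|\partial_t\widehat K|\ge|\xi_1||\xi|^{-2}|\widehat K|$, Plancherel's theorem gives
\[
\|P_k\partial_t^\ell K\|_2\gtrsim\lambda^{1-\ell}\asymp E_2^\ell .
\]
In both regimes we also have $\|P_k\partial_t^\ell d\|_2=o(E_2^\ell)$. For (a) this was proved above. For (b) it follows from \eqref{d2}, \eqref{time} and Lemma~\ref{L1}, because $\|P_kv(t)\|_2\to0$ as $k\to-\infty$.

Now $E_a^\ell E_{a'}^\ell=(E_2^\ell)^2$, and $\partial_t^\ell\omega$ is $(\ell,a')$-controlled. By H\"older's inequality, eventually
\[
\|P_k\partial_t^\ell\omega\|_a\ge\frac{\|P_k\partial_t^\ell\omega\|_2^2}{\|P_k\partial_t^\ell\omega\|_{a'}}\gtrsim m^2E_a^\ell .
\]
In regime (a) we have $\lambda^sE_a^\ell\asymp M^\ell_{s,a}(t)$, which proves (iii). In regime (b) we have $\lambda^sE_a^\ell\asymp_t\lambda^{s-\ell+3-4/a}$, so the $\dot B^s_{a,1}$ norm is infinite when \eqref{range} fails.

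In particular, $\|P_k\omega(t)\|_{4/3}$ does not tend to $0$ as $k\to-\infty$. So $\omega(t)\notin L^{4/3}$. Since $\omega(t)\in L^2$, it belongs to no $L^a$ with $a\le\frac43$. For $a>\frac43$ it belongs to $L^a$ by (i). Theorem~\ref{thm3} is proved. \qed

\appendix
\section{Proof of Corollary~\ref{cor}}
Let $Y_1=L^{r_1}(0,\infty;\dot W^{-1+\delta,p_1})$ and $Y_2=L^{r_2}(0,\infty;\dot W^{\delta,p_2})$. The exponents allowed in \cite{Yos26a} satisfy in particular $0\le\delta\le\frac15$, $2<p_i<\infty$, $r_i<\infty$ and $\frac1{r_i}\ge\frac12-\frac1{p_i}$. We use three results of that paper, which are needed only in this appendix.
\begin{enumerate}
\item[(A)] Under \eqref{small}, equation \eqref{mild} has a solution in $Y_1\cap Y_2$ (Theorem 1.1 there).
\item[(B)] The map $f\mapsto T_\beta(\cdot)f$ is bounded from $L^2$ to $L^r(0,\infty;L^p)$ if $2<p,r<\infty$ and $\frac12(1-\frac2p)\le\frac1r\le\frac54(1-\frac2p)$ (Proposition 2.5 there).
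\item[(C)] The map $(f,g)\mapsto\int_0^tT_\beta(t-\tau)\dv(g\,\B f)\,d\tau$ is bounded from $Y_1\times Y_2$ to $Y_1\cap Y_2$ (Proposition 2.7 there).
\end{enumerate}
Since $r_i<\infty$, the $Y_i$ norms of a given function are small on short time intervals. So (C) implies that solutions in $Y_1\cap Y_2$ are unique on every bounded interval, whatever their size.

Let $\omega_0\in\dot H^{-1+\delta}\cap\dot H^\delta\subset X$. By \eqref{ens} and \eqref{prod}, $u\cdot\nabla\omega\in L^2_{\rm loc}([0,\infty);H^{-1/2})$. The linear energy estimate and \eqref{gain} give
\[
\omega_N\in C([0,\infty);\dot H^{-1}\cap H^{1/2})\cap L^2_{\rm loc}([0,\infty);H^{3/2}).
\]
Hence $|D|^{-1+\delta}\omega$ and $|D|^\delta\omega$ belong to $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$. By the Gagliardo--Nirenberg inequality, $\omega\in Y_1\cap Y_2$ on every bounded time interval.

Next, apply (B) with $r=4$ and $\frac1p=\frac14+\frac\delta2$. Since $\dot W^{\delta,p}\hookrightarrow L^4$, we get $u_L\in L^4((0,\infty)\times\R^2)$. By Lemma~\ref{energy}, $\|\omega_N(t)\|_{\dot H^{-1}}\to0$. As $\omega_N$ is bounded in $L^2$ and $\omega_L(t)\to0$ in $\dot H^{-1+\delta}$, it follows that $\|\omega(t)\|_{\dot H^{-1+\delta}}\to0$. By \eqref{ens}, $\|\nabla\omega(t_n)\|_2\to0$ along some sequence $t_n\to\infty$. By interpolation, $\omega(t_n)$ satisfies \eqref{small} for large $n$. Now (A) and uniqueness show that $\omega(t_n+\cdot)\in Y_1\cap Y_2$. \qed

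\end{document}
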